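# Petri Games with One Environment Player: A Simple Proof of EXPTIME-Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkbeiner and Olderog proved that solving bounded Petri games with one environment player is EXPTIME-complete, and that winning strategies can be built in exponential time. We give a simpler proof. It uses a safety game on markings in which some tokens are flagged as informed and every transition must consume an informed token. The game needs no commitment sets, no types of places, and no test for nondeterminism.

## 1 Introduction

Synthesis obtains a program by solving a game against its environment. For a distributed system, the game has several system players, each of whom sees only part of what happens. In the Petri games of Finkbeiner and Olderog [6], the players are the tokens of a Petri net, and a player knows exactly its causal past. The main theorem of [6] states that bounded games with one environment player are EXPTIME-complete and that winning strategies can be constructed in exponential time.

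One would like to solve such a game on its graph of markings. A small variant of an example from [6] shows what goes wrong. The environment tosses a coin, and a clerk must write down the outcome. On the graph of markings, the clerk wins by waiting for the toss and writing the correct side. In the net, writing and tossing are concurrent, so the clerk cannot know the outcome.

The proof in [6] prevents this by letting every token commit in advance to a set of transitions. It must then check the commitments for determinism, identify the cuts at which the environment may move, and classify the tokens by whether they will depend on the environment again.

We use one rule instead. After a choice of the environment, only the tokens produced by that choice are *informed*. Every transition must consume an informed token, and its outputs become informed. The rule is sound because each move then causally depends on all earlier choices of the environment. It costs the system nothing, because a move that needs no informed token could have been made before the last choice.

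Sections 2 and 3 fix the definitions, which are those of [6]. Section 4 proves EXPTIME-completeness and gives a finite description of a winning strategy. Section 5 turns this description into a finite safe net. Sections 6 and 7 discuss earlier work and conclude.

## 2 Petri Nets

A *net* $\mathcal N$ has places $\mathcal P$, transitions $\mathcal T$ and an initial marking $\mathit{In}$. Markings are finite multisets of places. Each transition $t$ has finite, non-empty multisets of places $\mathit{pre}(t)$ and $\mathit{post}(t)$. It is *enabled* at $M$ if $\mathit{pre}(t)\subseteq M$, and firing it yields $M-\mathit{pre}(t)+\mathit{post}(t)$. A marking is *dead* if it enables no transition. The net is *$k$-bounded* if no reachable marking has more than $k$ tokens on a place, and *safe* if it is 1-bounded.

**Unfoldings.** The *unfolding* of $\mathcal N$ is an acyclic net with a homomorphism $\lambda$ to $\mathcal N$, that is, a labeling that preserves the initial marking and the pre- and postconditions of transitions. We call its places *tokens* and its transitions *events*. Every token is initial or is produced by exactly one event. We write $\le$ for the causal order; every node has a finite past. Two nodes are *in conflict* if they lie above, or are equal to, two distinct events that consume the same token. No node is in conflict with itself. Nodes that are neither ordered nor in conflict are *concurrent*.

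A *subprocess* consists of a downward closed set of events, their outputs, and the initial tokens. A *configuration* is a finite downward closed set $X$ of events without conflicts. Its *cut*, $\mathit{cut}(X)$, consists of the tokens that are initial or produced by $X$ and are not consumed by $X$. We use two standard facts [3, 9].

- **(U1)** If $Y$ is a set of pairwise concurrent tokens and $\lambda[Y]=\mathit{pre}(t)$, then exactly one event has precondition $Y$ and label $t$.
- **(U2)** The reachable markings of a subprocess are the cuts of its configurations, and $\lambda$ maps them to reachable markings of $\mathcal N$. A finite set of its tokens is contained in such a cut iff the tokens are pairwise concurrent.

## 3 Petri Games

A *Petri game* is a finite net $\mathcal N$ whose places are divided into *system* and *environment* places, together with a set $\mathcal B$ of *bad* places. Tokens and events inherit the attributes of their labels. A *strategy* is a subprocess $\sigma$ of the unfolding such that:

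- **(S1)** No cut of $\sigma$ enables two events of $\sigma$ that consume the same system token.
- **(S2)** Every event whose only input is an environment token of $\sigma$ belongs to $\sigma$.

The strategy is *deadlock avoiding* if every cut $C$ of $\sigma$ for which $\lambda[C]$ is not dead enables an event of $\sigma$. As in [6], we are interested only in such strategies, and we call $\sigma$ *winning* if it is deadlock avoiding and contains no bad token.

A *finite strategy* is a finite safe net with a homomorphism to $\mathcal N$ that is injective on transitions with equal preconditions. It is subject to the same conditions, with reachable markings in place of cuts.

Throughout, $\mathcal N$ is $k$-bounded and every reachable marking has at most one environment token. Transitions may create and destroy players. The bound $k$ is fixed or given in unary. We put $K=k|\mathcal P|$. By (U2), at most $K$ tokens are pairwise concurrent, and no two environment tokens are concurrent.

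**Free and controlled transitions.** A transition is *free* if its precondition is a single token on an environment place; this place is then called *free* too. A transition is *controlled* if its precondition contains no free place. Transitions that are neither free nor controlled will never be needed.

Let $\mathcal B^*$ be the least superset of $\mathcal B$ that contains the input place of every free transition with an output in $\mathcal B^*$. By (S2) and induction on this definition, a winning strategy has no token labeled in $\mathcal B^*$.

## 4 Deciding Petri Games

We define a two-player game $\Gamma$ with complete information. Its *states* are the pairs $(M,I)$, where $M$ is a reachable marking and $I\subseteq M$ is the multiset of *informed* tokens. The initial state is $(\mathit{In},\mathit{In})$.

A *step* from $(M,I)$ fires a free or controlled transition $t$ and consumes a non-empty multiset $J$ of informed tokens. Formally,

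$$\emptyset\ne J\subseteq I,\qquad J\subseteq \mathit{pre}(t),\qquad \mathit{pre}(t)-J\subseteq M-I .$$

Let $M'=M-\mathit{pre}(t)+\mathit{post}(t)$. An *ordinary* step leads to $(M',\,I-J+\mathit{post}(t))$, and a *reset* leads to $(M',\,\mathit{post}(t))$. Free steps are always resets. Controlled steps may be of either kind, although controlled resets will be useful only in Section 5.

In each state, Player 0 takes a controlled step or *passes*. Passing is allowed if $I$ contains a free place, and Player 1 then chooses a free step. A *play* continues as long as Player 0 can move. Player 0 loses if the play meets $\mathcal B^*$ or ends in a marking that is not dead, and wins otherwise.

Let $W$ be the largest set of states that avoid $\mathcal B^*$ and each satisfy one of the following conditions:

1. The marking is dead.
2. Some controlled step leads into $W$.
3. Passing is allowed and all free steps lead into $W$.

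As in every safety game, $W$ is computed by repeatedly deleting offending states. Player 0 wins iff the initial state is in $W$, and then has a memoryless strategy that stays in $W$.

**Example 4.1.** In the coin game, the two tosses are free, and a wrong entry enables a transition to a bad place. If Player 0 writes first, Player 1 tosses the other side. If Player 0 passes first, only the coin is informed, so writing is no longer a step and Player 0 loses again. Now add joint transitions by which the clerk inspects the tossed coin. Player 0 then wins by passing, inspecting, which informs the clerk, and writing. □

**Lemma 4.2 (Completeness).** *If the system players have a winning strategy, then Player 0 wins $\Gamma$.*

*Proof.* Let $\sigma$ be winning. Call $(C,D)$ *good* if $C$ is a cut of $\sigma$, $D\subseteq C$, and every free or controlled event of $\sigma$ enabled at $C$ consumes a token of $D$. The initial cut, paired with itself, is good. We show that the states $(\lambda[C],\lambda[D])$ of good pairs form a set with the properties defining $W$. They avoid $\mathcal B^*$ because $\sigma$ does. Let $(C,D)$ be good, with $\lambda[C]$ not dead.

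Suppose that $C$ enables a controlled event $f$ of $\sigma$. It consumes a token of $D$, so it gives an ordinary step. Let $C'$ be the new cut and $D'=(D\setminus \mathit{pre}(f))\cup\mathit{post}(f)$. An event enabled at $C'$ either consumes an output of $f$, or was enabled at $C$ and shares no input with $f$. Hence $(C',D')$ is good.

Suppose that $C$ enables no controlled event of $\sigma$. By deadlock avoidance it enables some other event, so it contains a free token $e$. By (S2), all free events at $e$ belong to $\sigma$. Thus $e\in D$, and Player 0 may pass. Let $g$ be any of these events and $C'$ the cut after $g$. An event of $\sigma$ enabled at $C'$ that consumes no output of $g$ was already enabled at $C$ and does not consume $e$. It is not controlled, by assumption. It is not free, because $e$ is the only environment token in $C$. Hence $(C',\mathit{post}(g))$ is good. □

**Lemma 4.3 (Soundness).** *Every winning strategy of Player 0 induces a winning strategy of the system players.*

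*Proof.* Fix a winning strategy of Player 0 and consider only the plays that follow it. We execute them in the unfolding. The current cut is kept as a list in order of creation, with simultaneously created tokens sorted by place and with the informed tokens flagged. Each step consumes the oldest tokens that fit, which determines its event by (U1).

After a reset $o$, all informed tokens and all later events of the play lie above $o$. This follows by induction, since each step consumes an informed token. Two plays can separate only at distinct free events that consume the same token, and these events are resets. Therefore:

> **(∗)** From the point where two plays separate, every event of one is in conflict with every event of the other. In particular, two events of plays that are not in conflict lie on a common play.

Let $\sigma$ consist of the events of all plays, closed under adding free events whose input token is present. We call the added events and their outputs *extra*. Then (S2) holds. The plays avoid $\mathcal B^*$, and a free event with its input outside $\mathcal B^*$ has its outputs outside $\mathcal B^*$. So $\sigma$ has no bad token.

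Let $X$ be a configuration of $\sigma$. Choose a play $w$ in which Player 1 *follows $X$*: at a pass, if an event of $X$ consumes the free token, Player 1 chooses that event.

We claim that every controlled event $f$ of $\sigma$ that is in $X$ or enabled at $\mathit{cut}(X)$ lies on $w$. Indeed, $f$ lies on some play. If it is not on $w$, that play separates from $w$ at a free event $g<f$. But then $g\in X$, so Player 1 would have chosen $g$.

For (S1), note that the events of $\sigma$ that consume a system token are controlled. Two such events enabled at $\mathit{cut}(X)$ both lie on $w$, so they have no common input.

For deadlock avoidance, suppose that $\mathit{cut}(X)$ enables no event of $\sigma$. Assume that some event of $w$ is not in $X$, and let $f$ be the first. Its inputs are initial or produced by $X$. No event of $X$ consumes any of them:

- If $f$ is controlled, such an event would be controlled too, and would lie on $w$ together with $f$.
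- If $f$ is free, Player 1 would have chosen that event instead of $f$.

So $f$ is enabled at $\mathit{cut}(X)$, a contradiction. Hence $w\subseteq X$. The play $w$ is thus finite and ends in a dead marking. No event can extend it, so $X=w$ and $\lambda[\mathit{cut}(X)]$ is dead. □

**Theorem 4.4 (Game Solving).** *Deciding whether the system players win a bounded Petri game with one environment player is EXPTIME-complete.*

*Proof.* The game $\Gamma$ has at most $(k+1)^{2|\mathcal P|}$ states, each with at most $2|\mathcal T|(k+1)^{|\mathcal P|}$ steps. So $W$ can be computed in exponential time, and Lemmas 4.2 and 4.3 give the upper bound.

For hardness, we use that every language in EXPTIME is accepted by an alternating Turing machine in polynomial space [2]. We may assume that the machine has one tape, stays on cells $1,\dots,n$, halts on all branches, and has two possibly equal moves $\delta_0(q,a)$ and $\delta_1(q,a)$ for each non-halting state $q$ and symbol $a$.

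The net has a system place $[i,a]$ for each cell $i$ and symbol $a$. It has an environment place $(q,i)$ for each state $q$ and cell $i$, and environment places $(q,i,0)$ and $(q,i,1)$ for universal $q$. There are two kinds of transitions:

- For universal $q$ and $b\in\{0,1\}$, a free transition leads from $(q,i)$ to $(q,i,b)$.
- For $\delta_b(q,a)=(q',a',d)$ and $1\le i+d\le n$, a transition produces $[i,a']$ and $(q',i+d)$. It consumes $[i,a]$, together with $(q,i)$ if $q$ is existential and with $(q,i,b)$ if $q$ is universal.

The initial marking encodes the initial configuration. The places $(q,i)$ with rejecting $q$ are bad. This net is safe, has polynomial size and exactly one environment token, and satisfies $\mathcal B^*=\mathcal B$.

Every transition consumes and produces the environment token, so this token is always informed. Hence $\Gamma$ is the acceptance game of the machine, with Player 0 choosing at existential states and Player 1 at universal states. By Lemmas 4.2 and 4.3, the system players win iff the machine accepts. □

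## 5 Finite Strategies

A memoryless strategy in $\Gamma$ is a table of exponential size that generates a winning strategy as in Lemma 4.3. To obtain a finite net, we give the tokens finitely many names and identify tokens of equal name. A name may be reused only after its previous holder is known to have been consumed.

**Rounds.** We first arrange that resets occur regularly. Call a state *divergent* if it starts an infinite sequence of ordinary steps that avoids $\mathcal B^*$. Divergent states belong to $W$.

**Lemma 5.1 (Divergence).** *From every divergent state, finitely many ordinary steps and one controlled reset lead to a divergent state without meeting $\mathcal B^*$.*

*Proof.* Execute the infinite sequence in the unfolding, from a cut that represents the state. Finitely many of its events are minimal, and each has finitely many direct successors. König's lemma gives an infinite chain $g_1<g_2<\cdots$ of its events. Keep only the events below some $g_i$. Let $Z$ consist of those that are $\ge g_1$, and let $A$ be the rest.

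No event of $Z$ lies below an event of $A$. So the tokens produced in $A$ and consumed in $Z$ are pairwise concurrent, and there are at most $K$ of them. Every event of $A$ lies below one of them, so $A$ is finite.

Now fire $A$, then $g_1$ as a reset, then the rest of $Z$, keeping the original order within each part. The events of $A\cup\{g_1\}$ consume the same informed tokens as before. Every later event consumes an output of an event of $Z$, which is informed. No new tokens occur, so $\mathcal B^*$ is avoided. □

Assume that Player 0 wins. Split the plays after every reset and call the pieces *rounds*. Player 0 plays a round that starts in state $v$ as follows. If $v$ is divergent, it uses a shortest sequence as in Lemma 5.1. Otherwise it follows a fixed memoryless strategy that stays in $W$; no state repeats before the round ends, since $v$ would then be divergent.

This strategy is winning. Each round has at most exponential length, can be found by graph search, and is determined by $v$, except for Player 1's choice of a final free step. Let $\sigma$ be the strategy induced by Lemma 4.3.

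We regard the alternatives at a pass as belonging to the same round. The rounds then form a tree, in which every round $\rho$ but the first begins just after a reset $o_\rho$. The *tokens of $\rho$* are the outputs of $o_\rho$ (the initial tokens, for the first round) and the outputs of the ordinary steps of $\rho$. They lie above $o_\rho$, and every event of $\rho$ consumes one of them.

A token of $\rho$ is *left over* if no event of $\rho$ consumes it. There are at most $K$ such tokens. A proper ancestor $\pi$ of $\rho$ is *open at $\rho$* if some left-over token of $\pi$ is not below $o_\rho$.

**Lemma 5.2 (Open Rounds).** *If a proper ancestor $\pi$ is not open at $\rho$, then all tokens of $\pi$ lie below $o_\rho$. Fewer than $K$ ancestors are open at $\rho$.*

*Proof.* Postconditions are non-empty. So from any token of $\pi$, a causal path leads to a left-over token of $\pi$ or to the reset that ends $\pi$ on the way to $\rho$. This reset is $\le o_\rho$, which proves the first claim.

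Let $X$ be the set of events $\le o_\rho$, and let $z$ be a left-over token of $\pi$ that is not below $o_\rho$. Each event of $\pi$ consumes a token of $\pi$. So there is a causal path to $z$, through tokens of $\pi$ only, that starts at an output of $o_\pi$ or at an initial token. The first token on this path that $X$ does not consume lies in $\mathit{cut}(X)$. Thus $\mathit{cut}(X)$ contains a token of every open ancestor. It also contains a token of $\rho$, and it has at most $K$ elements. □

**Names.** Give each round the least *color* in $\{1,\dots,K\}$ that no ancestor open at it has. By Lemma 5.2 such a color exists, and:

> **(C)** If a proper ancestor $\pi$ of $\rho$ has the same color as $\rho$, then all tokens of $\pi$ lie below $o_\rho$.

The *stamp* of a token of $\rho$ consists of its label, its number in the order of creation within $\rho$, and the color of $\rho$. The *tag* of $\rho$ records:

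1. the color of $\rho$ and the list of stamps of the cut at which $\rho$ starts;
2. the stamps of the left-over tokens of the ancestors open at $\rho$;
3. which tokens in (2) are $\le$ which tokens in (1).

An ancestor that has ceased to be open never becomes open again. Hence $\rho$ and its open ancestors have distinct colors. All tokens in (1) belong to these rounds, so the stamps in a tag identify their tokens, and the informed tokens are those with the color of $\rho$.

The tag therefore determines the steps of $\rho$ and the stamps of the tokens they consume. It also determines the tags of the children of $\rho$, because every causal path from a token in (2) to a token created after the start of $\rho$ passes through the cut in (1). A tag contains at most $K^2+K$ stamps and $K^3$ further bits besides the color, so it has polynomial length.

We use three disjoint kinds of *names*.

- A left-over token is named by its stamp.
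- Any other token of a round is named by its stamp and the tag of that round.
- Extra events form chains that start at left-over free tokens, which no play consumes. Along such a chain, number the non-free outputs $1,2,\dots$ in order of creation. They are never consumed, so the numbers are at most $K$. Each is named by its label and its number. A free output is named by its label and the last number used so far, or $0$ if there is none.

**Lemma 5.3 (Names).**
*(a) Concurrent tokens of $\sigma$ have different names.*
*(b) Let $f$ be an event of $\sigma$, and let $Y$ be a set of pairwise concurrent tokens of $\sigma$ with the same names as $\mathit{pre}(f)$. Then $Y$ is the precondition of an event of $\sigma$ with the same label and the same output names as $f$.*

*Proof.* (a) By (∗), two concurrent tokens that are not extra belong to rounds on one branch. If their colors agree, they belong to the same round by (C), and their numbers differ.

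Now take two concurrent extra tokens. The free tokens below them are neither concurrent nor in conflict, so both tokens stem from one chain. If neither is free, their numbers differ. Otherwise exactly one is free, and their labels differ.

(b) If $f$ is extra, the name of its only input determines the free events at that input and their output names, so the claim holds.

Otherwise $f$ consumes a token whose name contains a tag. The token $y\in Y$ of that name belongs to a round $\rho$ with the same tag. This round has an event that consumes $y$ and has the same label, input names and output names as $f$. We may therefore assume that $f$ is an event of $\rho$ and that $y\in\mathit{pre}(f)$. It remains to show $Y=\mathit{pre}(f)$, which is clear if $f$ is free.

Let $f$ be controlled, and suppose that $z\in Y$ and $z'\in\mathit{pre}(f)$ are distinct tokens of the same name. By (a), $z\ne y$, so $z$ and $y$ are concurrent. By (∗), some play passes through the rounds of both. It contains $f$, since $f$ is a controlled event of $\rho$. So $z$ and $z'$ belong to distinct rounds $\pi$ and $\pi'$ of this play that have the same color, and $\pi'$ is not later than $\rho$.

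If $\pi$ is earlier than $\pi'$, then (C) gives $z<o_{\pi'}\le o_\rho<y$. If $\pi'$ is earlier than $\pi$, then (C) gives $z'<o_\pi$. As $f$ is the only consumer of $z'$ on the play, $y<f\le o_\pi<z$. Both cases contradict the concurrency of $y$ and $z$. □

**Theorem 5.4 (Strategy Construction).** *If the system players win a bounded Petri game with one environment player, then a finite winning strategy can be constructed in exponential time.*

*Proof.* Take as places the names that occur in $\sigma$, and mark the names of the initial tokens. Take as transitions the triples (input names, label, output names) of the events of $\sigma$. By Lemma 5.3(a), the labels define a homomorphism to $\mathcal N$. By Lemma 5.3(b) and (U1), it is injective on transitions with equal preconditions.

Let $C$ be a cut of $\sigma$. By (a), its tokens have distinct names. By (b), the transitions enabled at this set of names are exactly the images of the events of $\sigma$ enabled at $C$. By induction, the reachable markings of the new net are exactly the images of the cuts of $\sigma$. So the net is safe, and it inherits (S1), (S2), deadlock avoidance and the absence of bad places from $\sigma$.

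To compute the net, explore the tags reachable from that of the first round. There are exponentially many, and each contributes at most exponentially many transitions. Then add the free transitions at left-over and extra free tokens, which can be read off the names. □

Theorems 4.4 and 5.4 together are the Game Solving theorem of [6].

## 6 Related Work

The theorem is due to Finkbeiner and Olderog [6], as is the idea of letting the environment move only when the system has nothing left to do. We use that schedule in Lemma 4.2. Their game annotates every token with a commitment set and a type. Its correctness rests on the existence of special cuts, called mcuts, and on a separate fixed point for tokens that run forever without the environment. Here an infinite sequence of controlled steps is simply a winning play, and determinism follows from (∗). For the lower bound, [6] appeals to the games of Stockmeyer and Chandra [11]; our reduction is the routine encoding of alternation.

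Later reductions keep the commitment sets. Gieseking and Würdemann [8] restrict attention to safe nets in which the system cannot run forever on its own. Finkbeiner, Gieseking, Hecking-Harbusch and Olderog [4] treat bad markings and add backward moves. These papers and the journal version [7] also narrow the notion of strategy by *justified refusal*: an event may be omitted only if one of its system tokens refuses all events with that label. This makes commitments part of the strategy and gives a different decision problem. Our proof uses the freedom, present in the definition of [6], to select events individually, and we make no claim about that variant.

The closest precursor of the multiset $I$ appears in the work of Finkbeiner and Gölz [5] on the dual case of one system player. Their auxiliary game carries a part of the marking that restricts how the adversary may schedule transitions. Adsul and Jain [1] extract distributed strategies from special linearizations, and construct finite-state strategies, for asynchronous automata with a central decision maker. The reuse of colors in Section 5 is a form of the bounded time-stamping of Zielonka [12] and of Mukund and Sohoni [10].

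## 7 Conclusions

To solve a Petri game with one environment player, it suffices to record one bit per token: whether the token depends on the environment's latest choice. Requiring every move to consume such a token makes the events of different branches conflict, so a sequential strategy becomes a distributed one. Further bookkeeping is needed only to present the strategy as a finite net. We leave open whether justified refusal admits an equally short treatment.
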